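\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\LTS}{\mathcal{L}}
\newcommand{\HES}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\obj}{\mathtt{o}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Flow}{\mathit{Flow}}
\newcommand{\toHFL}{\mathit{toHFL}}
\newcommand{\sol}{\mathit{sol}}
\newcommand{\cov}[1]{\mathrel{\trianglelefteq_{#1}}}
\newcommand{\COL}{\mathbin{:}}

\title{A Short Correctness Proof for Type-Based HFL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hosoi, Kobayashi, and Tsukada gave a model checking algorithm for higher-order modal fixpoint logic (HFL) that saturates a set of intersection types under the guidance of a flow analysis, and then solves a parity game on that set. We give a short, self-contained proof of their correctness theorem, for all orders, all fixpoint alternations, and all overapproximations of the flow. The value of the formula and the winning region of the game are solutions of two systems of fixpoint equations of the same shape. We compare the solutions by fixpoint induction, using a logical relation that constrains a function only at reachable calls. The proof needs no finite unfoldings, normalization, subject expansion, or progress measures. It does not assume the type-based characterization of Kobayashi, Lozes, and Bruse, which follows as a special case.
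\end{abstract}

\section{Introduction}
\label{sec:intro}

Viswanathan and Viswanathan~\cite{VV} obtained the logic HFL by adding simply-typed functions, and fixpoints over them, to the modal $\mu$-calculus. Many verification problems for functional programs reduce to its model checking problem~\cite{KTW}, which is $k$-EXPTIME complete at order $k\ge 1$~\cite{ALS}. Kobayashi, Lozes, and Bruse~\cite{KLB} characterized that problem by a parity game played on intersection types. The game is too large to build, so the algorithm of Hosoi, Kobayashi, and Tsukada~\cite{HKT} builds only the part found by a flow-guided saturation procedure. Their main theorem says that solving this part gives the right answer.

The difficult half of the theorem is completeness: saturation must find enough types for a winning strategy. The proof in~\cite{HKT}, the only earlier one that we know of, takes fifteen lemmas. It unfolds the input into a recursion-free system, normalizes that system, and pulls types back along the reduction. It then prunes these types until they carry a parity progress measure, and shows by a pigeonhole argument that the initial position survives the pruning.

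In this paper we prove the same theorem without any of those steps. We regard the winning region of the restricted game as a nested fixpoint, and compare its computation with the computation of the value of the formula, one iteration at a time. Alternation then needs no special treatment. The two things that the algorithm guarantees are just the two premises of fixpoint induction: its initial environment gives the base case, and saturation gives the induction step. We use three lemmas. Two are classical facts about finite lattices and finite parity games, and the third is a structural induction with three cases. All three are proved in full.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} states the algorithm and the theorem, and explains the idea of the proof, which is carried out in Section~\ref{sec:proof}. Section~\ref{sec:related} compares the proof with earlier work, and Section~\ref{sec:concl} concludes. The Appendix proves the classical lemma on parity games.

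\section{Preliminaries}
\label{sec:prelim}

The notions in this section and in Section~\ref{sec:thealgo} are those of~\cite{HKT}. To save case distinctions, we treat the Boolean and modal connectives uniformly.

\subsection{HFL Model Checking}

Fix a finite labeled transition system $\LTS=(Q,\mathcal{A},\longrightarrow,q_0)$. \emph{Kinds} (simple types) and \emph{formulas} are given by
\[
\eta ::= \obj \mid \eta_1\to\eta_2,
\qquad
\varphi ::= X \mid c(\varphi_1,\ldots,\varphi_k) \mid \varphi_1\,\varphi_2
\mid \lambda X^\eta.\varphi \mid \mu X^\eta.\varphi \mid \nu X^\eta.\varphi .
\]
A \emph{connective} $c$ is one of $\true$, $\false$, $\lor$, $\land$, $\langle a\rangle$, $[a]$ with $a\in\mathcal{A}$. Its arguments and its result have kind $\obj$. All formulas are assumed to be simply typed. A formula is \emph{binder-free} if it contains no $\lambda$, $\mu$, or $\nu$.

Let $D_\obj=2^Q$, and let $D_{\eta_1\to\eta_2}$ consist of the monotone maps from $D_{\eta_1}$ to $D_{\eta_2}$, ordered pointwise. Each $D_\eta$ is a finite lattice. A connective $c$ denotes a monotone operation $\sem{c}$ on $2^Q$. The first four connectives denote $Q$, $\emptyset$, $\cup$, $\cap$, and
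\[
\sem{\langle a\rangle}(P)=\{q\mid \exists q'.\ q\xrightarrow{a}q'\land q'\in P\},
\quad
\sem{[a]}(P)=\{q\mid \forall q'.\ q\xrightarrow{a}q'\Rightarrow q'\in P\}.
\]
The value $\sem{\varphi}\rho$ under a valuation $\rho$ is defined as usual, with $\mu$ and $\nu$ denoting least and greatest fixpoints.

The input formula is a \emph{hierarchical equation system} (HES)
\[
\HES=(F_1\COL\eta_1=_{\alpha_1}\varphi_1;\ \ldots;\ F_n\COL\eta_n=_{\alpha_n}\varphi_n),
\qquad \alpha_j\in\{\mu,\nu\},\quad \eta_1=\obj .
\]
Here $\varphi_j=\lambda X_1.\cdots\lambda X_\ell.\psi_j$ has kind $\eta_j$ and free variables among $F_1,\ldots,F_n$, and $\psi_j$ is binder-free of kind $\obj$. The parameters $X_1,\ldots,X_\ell$ depend on $j$, and all bound variables are distinct. The closed formula $\toHFL(\HES)$ is obtained by eliminating equations from the last to the first. That is, we delete the current last equation $F=_\alpha\varphi$ and substitute $\alpha F.\varphi$ for $F$ in the others; when only one equation $F=_\alpha\varphi$ is left, the result is $\alpha F.\varphi$. We write $\sem{\HES}\subseteq Q$ for the value of $\toHFL(\HES)$, and $\LTS\models\HES$ for $q_0\in\sem{\HES}$. We fix $\HES$ from now on.

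\subsection{Types and Typability Games}

The \emph{types} $\tau$ of kind $\obj$ are the states $q\in Q$. Those of kind $\eta_1\to\eta_2$ are the expressions $\sigma\to\tau$, where $\sigma$ is a set of types of kind $\eta_1$, read as an intersection, and $\tau$ is a type of kind $\eta_2$. Each kind has finitely many types. A \emph{type environment} $\Gamma$ is a finite set of \emph{bindings} $X\COL\tau$. We put $\Gamma(X)=\{\tau\mid X\COL\tau\in\Gamma\}$ and $\dom(\Gamma)=\{X\mid\Gamma(X)\neq\emptyset\}$. In bindings and judgments, a type always has the kind of its subject. We write $\{X\COL\sigma\}$ for $\{X\COL\tau\mid\tau\in\sigma\}$, and $\Gamma\vdash\varphi\COL\sigma$ if $\Gamma\vdash\varphi\COL\tau$ for all $\tau\in\sigma$. The typing rules are:
\begin{gather*}
\frac{X\COL\tau\in\Gamma}{\Gamma\vdash X\COL\tau}\ (\textsc{Var})
\qquad
\frac{\Gamma\vdash\varphi_i\COL\sigma_i\ \ (1\le i\le k)\qquad q\in\sem{c}(\sigma_1,\ldots,\sigma_k)}
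     {\Gamma\vdash c(\varphi_1,\ldots,\varphi_k)\COL q}\ (\textsc{Con})
\\[4pt]
\frac{\Gamma\cup\{X\COL\sigma\}\vdash\varphi\COL\tau\qquad X\notin\dom(\Gamma)}
     {\Gamma\vdash\lambda X.\varphi\COL\sigma\to\tau}\ (\textsc{Abs})
\\[4pt]
\frac{\Gamma\vdash\varphi_1\COL\sigma\to\tau\qquad\Gamma\vdash\varphi_2\COL\sigma}
     {\Gamma\vdash\varphi_1\,\varphi_2\COL\tau}\ (\textsc{App})
\qquad
\frac{\Gamma\vdash\varphi\COL\tau\qquad\tau\le\tau'}{\Gamma\vdash\varphi\COL\tau'}\ (\textsc{Sub})
\end{gather*}
Spelling out $\sem{c}$ in (\textsc{Con}) gives the rules \textsc{T-True}, \textsc{T-Or}, \textsc{T-And}, \textsc{T-Some}, and \textsc{T-All} of~\cite{HKT}. Subtyping is generated by three rules: $q\le q$; $(\sigma\to\tau)\le(\sigma'\to\tau')$ if $\sigma'\le\sigma$ and $\tau\le\tau'$; and $\sigma\le\sigma'$ if for every $\tau'\in\sigma'$ there is $\tau\in\sigma$ with $\tau\le\tau'$. A derivation stays valid when bindings for $F_1,\ldots,F_n$ are added to all its environments. We call this \emph{weakening}.

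\begin{definition}[Typability Subgame]
Let $\Gamma$ be a set of bindings for $F_1,\ldots,F_n$. In the game $\SG(\Gamma)$, player~$0$ owns the bindings in $\Gamma\cup\{F_1\COL q_0\}$, and player~$1$ owns the subsets of $\Gamma$. From $F_j\COL\tau$, player~$0$ may move to any $Z\subseteq\Gamma$ with $Z\vdash\varphi_j\COL\tau$. From $Z$, player~$1$ may move to any member of $Z$.

Subsets have priority $0$, and $F_j\COL\tau$ has priority $\Omega_j$. Here $\Omega_1\ge\cdots\ge\Omega_n\ge0$ are the least integers such that $\Omega_j$ is even exactly when $\alpha_j=\nu$. A player who cannot move loses. Player~$0$ wins an infinite play if the largest priority that occurs infinitely often is even, and player~$1$ wins it otherwise. The game is \emph{winning} if player~$0$ has a winning strategy from $F_1\COL q_0$.
\end{definition}

When $\Gamma$ contains all bindings for $F_1,\ldots,F_n$, this is the \emph{typability game} of~\cite{KLB}.

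\section{The Algorithm and the Idea of the Proof}
\label{sec:algo}

\subsection{The Algorithm}
\label{sec:thealgo}

A \emph{term} is a binder-free formula with variables among $F_1,\ldots,F_n$. A \emph{context} $C$ is a term with one hole of kind $\obj$, such that only connectives lie above the hole. Terms are rewritten by
\[
C[F_j\,u_1\cdots u_\ell]\longrightarrow_\HES C\bigl[[u_1/X_1,\ldots,u_\ell/X_\ell]\psi_j\bigr].
\]
We call a term $t$ of kind $\obj$ \emph{reachable} if $F_1\longrightarrow_\HES^*C[t]$ for some $C$. For the $i$-th parameter $X_i$ of $F_j$, let
$\Flow(X_i)=\{u_i\mid F_j\,u_1\cdots u_\ell\text{ is reachable}\}$.
By these definitions, $F_1$ is reachable, and:
\begin{description}
\item[(R1)] If $c(t_1,\ldots,t_k)$ is reachable, then so is every $t_i$.
\item[(R2)] If $F_j\,u_1\cdots u_\ell$ is reachable, then so is $[u_1/X_1,\ldots,u_\ell/X_\ell]\psi_j$, and $u_i\in\Flow(X_i)$ for every $i$.
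\end{description}

\begin{definition}[Expansion Function]
For a set $\Gamma$ of bindings for $F_1,\ldots,F_n$, the set $\FF(\Gamma)$ consists of $\Gamma$ and all bindings
$F_j\COL\Delta(X_1)\to\cdots\to\Delta(X_\ell)\to q$, where the type environment $\Delta$ satisfies:
\begin{description}
\item[(F1)] $\dom(\Delta)\subseteq\FV(\psi_j)\cap\{X_1,\ldots,X_\ell\}$;
\item[(F2)] $\Gamma\cup\Delta\vdash\psi_j\COL q$;
\item[(F3)] for every $X_i\in\dom(\Delta)$, some $u\in\Flow(X_i)$ satisfies $\Gamma\vdash u\COL\Delta(X_i)$.
\end{description}
\end{definition}

The function $\FF'$ is defined in the same way from sets $\Flow'(X)\supseteq\Flow(X)$, supplied by any flow analysis for which $\FF'$ can be computed. Algorithm~\ref{alg} iterates $\FF'$ from
\[
\Gamma_0=\{F_j\COL\emptyset\to\cdots\to\emptyset\to q\mid\alpha_j=\nu,\ q\in Q\}.
\]

\begin{algorithm}[h]
\caption{The algorithm of Hosoi, Kobayashi, and Tsukada}
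\label{alg}
\begin{algorithmic}
\State $\Gamma:=\Gamma_0$
\While{$\Gamma\neq\FF'(\Gamma)$}
  \State $\Gamma:=\FF'(\Gamma)$
\EndWhile
\State \Return ``yes'' if $\SG(\Gamma)$ is winning, and ``no'' otherwise
\end{algorithmic}
\end{algorithm}

Our goal is the following result, which is Theorem~2 of~\cite{HKT}.

\begin{theorem}[Correctness]
\label{thm:main}
For every $\LTS$, $\HES$, and $\Flow'$ as above, Algorithm~\ref{alg} terminates, and its answer is ``yes'' exactly when $\LTS\models\HES$.
\end{theorem}

\subsection{The Idea of the Proof}

One would like to show that, at each stage of the fixpoint iteration, the available types of $F_j$ describe its current value completely. Condition (F3) makes this false.

\begin{example}
Let $Q=\{q\}$ and $\HES=(S=_\mu F\,\false;\ F=_\mu\lambda X.X)$. Then $\Gamma_0=\emptyset$ and $\Flow(X)=\{\false\}$, so $\FF(\emptyset)=\emptyset$. Thus $F$ receives no type, although $F\,\true$ holds at $q$. This does no harm, because $F\,\true$ is not reachable.
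\qed
\end{example}

We therefore ask the types to describe a value only \emph{at reachable calls}. Reachability is a property of terms, so our invariant relates three objects: a value $d$, a set of types $\sigma$, and a term $t$. The value $d$ need not be the denotation of $t$. Both $d$ and $\sigma$ vary during the iteration, while $t$ stays fixed. The term only tells us which calls matter, and serves as the witness in (F3). This is why the terms need not record how often each fixpoint has been unfolded.

\section{Correctness of the Algorithm}
\label{sec:proof}

Each pass through the loop enlarges $\Gamma$ within a finite set, and the final game is finite. Hence the algorithm terminates. Let $G$ be the final value of $\Gamma$. Since $\FF(G)\subseteq\FF'(G)=G$, we have
\begin{equation}
\label{eq:sat}
\Gamma_0\subseteq G\qquad\text{and}\qquad\FF(G)\subseteq G .
\end{equation}
We use nothing else about $G$. Theorem~\ref{thm:main} follows from Theorems~\ref{thm:sound} and~\ref{thm:complete} below.

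\subsection{Two Systems of Fixpoint Equations}

A \emph{system} $h$ consists of finite lattices $L_1,\ldots,L_n$ and monotone maps $h_j\colon L_1\times\cdots\times L_n\to L_j$. The \emph{initial element} of $L_j$ is its least element if $\alpha_j=\mu$, and its greatest element if $\alpha_j=\nu$. For $j=n,\ldots,0$ we define a map $S^h_j$ that extends a tuple in $L_1\times\cdots\times L_j$ to an $n$-tuple by solving the remaining equations:
\[
S^h_n(x)=x,\qquad
S^h_{j-1}(x)=S^h_j(x,y^*),\quad\text{where } y^*=\alpha_j\,y.\ h_j(S^h_j(x,y)).
\]
These maps are monotone, since least and greatest fixpoints depend monotonically on parameters. As $L_j$ is finite, $y^*$ is the eventual value of the sequence
\begin{equation}
\label{eq:iter}
y_0=\text{the initial element of }L_j,\qquad y_{r+1}=h_j(S^h_j(x,y_r)).
\end{equation}
The \emph{solution} of $h$ is the $n$-tuple $\sol(h)=S^h_0()$.

We need two systems. The system $f$ has the lattices $D_{\eta_j}$, so that its $n$-tuples are valuations $\rho$ of $F_1,\ldots,F_n$. The system $g$ has the lattices $(2^{G(F_j)},\subseteq)$, so that its $n$-tuples are type environments $Z\subseteq G$. Their maps are
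\[
f_j(\rho)=\sem{\varphi_j}\rho,
\qquad
g_j(Z)=\{\tau\in G(F_j)\mid Z\vdash\varphi_j\COL\tau\}.
\]
The map $g_j$ is monotone by weakening.

The recursion defining $S^f_j$ is the one defining $\toHFL(\HES)$: once $F_n,\ldots,F_{j+1}$ have been eliminated, the right-hand side of each remaining $F_i$ denotes $f_i\circ S^f_j$. Hence
\[
\sol(f)_1=\sem{\HES}.
\]
The counterpart for $g$ is the classical fixpoint description of the winning region of a parity game~\cite{EJ,Wal}. Appendix~\ref{app:game} gives a proof.

\begin{lemma}
\label{lem:game}
The game $\SG(G)$ is winning if and only if $q_0\in\sol(g)_1$.
\end{lemma}

It remains to show that $\sol(f)_1=\sol(g)_1$. Both inclusions use the next lemma. Because the lattices are finite, it applies to arbitrary relations.

\begin{lemma}[Fixpoint Induction]
\label{lem:ind}
Let $R_j\subseteq D_{\eta_j}\times 2^{G(F_j)}$ for $1\le j\le n$, and call two tuples \emph{related} if they are related componentwise. Suppose that, for every $j$:
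\begin{enumerate}
\item[\textup{(i)}] $(\bot,\emptyset)\in R_j$ if $\alpha_j=\mu$, and $(\top,G(F_j))\in R_j$ if $\alpha_j=\nu$;
\item[\textup{(ii)}] $(f_j(\rho),g_j(Z))\in R_j$ whenever $\rho$ and $Z$ are related.
\end{enumerate}
Then $\sol(f)$ and $\sol(g)$ are related.
\end{lemma}

\begin{proof}
We show by downward induction on $j$ that $S^f_j$ and $S^g_j$ send related tuples to related tuples. This is trivial for $j=n$. Assume it for $j$, and take related tuples of length $j-1$. The two resulting sequences~\eqref{eq:iter} are related at $r=0$ by (i). They stay related at each step by the induction hypothesis and (ii). So their eventual values are related, and one more use of the induction hypothesis gives the claim for $j-1$.
\qed
\end{proof}

\subsection{Soundness of the Algorithm}

\begin{theorem}[Soundness]
\label{thm:sound}
If $\SG(G)$ is winning, then $\LTS\models\HES$.
\end{theorem}

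\begin{proof}
Give types their usual meaning. Let $d\Vdash q$ if $q\in d$. Let $d\Vdash\sigma\to\tau$ if $d\,e\Vdash\tau$ for all $e\Vdash\sigma$, where $e\Vdash\sigma$ means that $e\Vdash\tau'$ for all $\tau'\in\sigma$. By induction on subtyping, $d\Vdash\tau$ and $\tau\le\tau'$ imply $d\Vdash\tau'$. By induction on typing derivations,
\[
\text{if }\Gamma\vdash\varphi\COL\tau\text{ and }\rho(Y)\Vdash\Gamma(Y)\text{ for all }Y\in\dom(\Gamma),\text{ then }\sem{\varphi}\rho\Vdash\tau .
\]
Indeed, (\textsc{Var}) holds by assumption, (\textsc{Con}) by monotonicity of $\sem{c}$, (\textsc{Abs}) and (\textsc{App}) by the meaning of $\sigma\to\tau$, and (\textsc{Sub}) by the fact on subtyping.

Thus $\Vdash$ satisfies condition (ii) of Lemma~\ref{lem:ind}. It also satisfies (i): $\bot\Vdash\emptyset$ holds vacuously, and $\top$ has every type because it returns $Q$ on all arguments. Hence $\sol(f)_1\Vdash\sol(g)_1$, that is, $\sol(g)_1\subseteq\sem{\HES}$. Now apply Lemma~\ref{lem:game}.
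\qed
\end{proof}

\subsection{Completeness of the Algorithm}

\begin{theorem}[Completeness]
\label{thm:complete}
If $\LTS\models\HES$, then $\SG(G)$ is winning.
\end{theorem}

We first define the invariant. Sets of types are applied to one another by
\[
\sigma\cdot\sigma'=\{\tau\mid(\sigma''\to\tau)\in\sigma\text{ for some }\sigma''\subseteq\sigma'\},
\]
which associates to the left. By (\textsc{App}), if $\Gamma\vdash\varphi\COL\sigma$ and $\Gamma\vdash\varphi'\COL\sigma'$, then $\Gamma\vdash\varphi\,\varphi'\COL\sigma\cdot\sigma'$.

\begin{definition}[Covering]
\label{def:cover}
Let $t$ be a term, $d$ a value, and $\sigma$ a set of types, all of kind $\eta=\eta'_1\to\cdots\to\eta'_k\to\obj$. By induction on $\eta$, we say that $\sigma$ \emph{covers $d$ at $t$}, written $d\cov{t}\sigma$, if:
\begin{description}
\item[(C1)] $G\vdash t\COL\sigma$; and
\item[(C2)] whenever $e_i\cov{u_i}\sigma_i$ holds at kind $\eta'_i$ for $1\le i\le k$, and $t\,u_1\cdots u_k$ is reachable, we have
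$d\,e_1\cdots e_k\subseteq\sigma\cdot\sigma_1\cdots\sigma_k$.
\end{description}
\end{definition}

At kind $\obj$, condition (C2) says that $d\subseteq\sigma$ if $t$ is reachable. The next lemma extends covering from variables to formulas.

\begin{lemma}
\label{lem:cover}
Let $\psi$ be a binder-free formula, $\rho$ a valuation, $\Gamma$ a type environment, and $\theta$ a substitution of terms for variables. Suppose that $\rho(Y)\cov{\theta Y}\Gamma(Y)$ for all $Y\in\FV(\psi)$. Then there is $\sigma$ such that $\Gamma\vdash\psi\COL\sigma$ and $\sem{\psi}\rho\cov{\theta\psi}\sigma$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. Let $\sigma_i$ be the set obtained for its immediate subformula $\chi_i$.
\begin{itemize}
\item If $\psi=Y$, take $\sigma=\Gamma(Y)$.
\item If $\psi=\chi_1\,\chi_2$, take $\sigma=\sigma_1\cdot\sigma_2$. Rule (\textsc{App}) gives both $\Gamma\vdash\psi\COL\sigma$ and (C1). Condition (C2) is the instance of (C2) for $\chi_1$ whose first argument is $\sem{\chi_2}\rho\cov{\theta\chi_2}\sigma_2$.
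\item If $\psi=c(\chi_1,\ldots,\chi_k)$, take $\sigma=\sem{c}(\sigma_1,\ldots,\sigma_k)$. Rule (\textsc{Con}) gives both $\Gamma\vdash\psi\COL\sigma$ and (C1). If $\theta\psi$ is reachable, then so is each $\theta\chi_i$ by (R1), and thus $\sem{\chi_i}\rho\subseteq\sigma_i$. Monotonicity of $\sem{c}$ gives $\sem{\psi}\rho\subseteq\sigma$.
\qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:complete}]
We apply Lemma~\ref{lem:ind} to the relations $\cov{F_j}$. Every subset of $G(F_j)$ satisfies (C1) at $F_j$ by (\textsc{Var}), so only (C2) needs checking.

\smallskip\noindent
\emph{Condition (i).} We have $\bot\cov{F_j}\emptyset$, since $\bot$ returns $\emptyset$ on all arguments. If $\alpha_j=\nu$, then $\Gamma_0\subseteq G$ gives $G(F_j)\cdot\sigma_1\cdots\sigma_\ell=Q$ for all $\sigma_1,\ldots,\sigma_\ell$. Hence $\top\cov{F_j}G(F_j)$.

\smallskip\noindent
\emph{Condition (ii).} Let $\rho$ and $Z\subseteq G$ be related. Suppose that $e_i\cov{u_i}\sigma_i$ for $1\le i\le\ell$, that $F_j\,u_1\cdots u_\ell$ is reachable, and that $q\in f_j(\rho)\,e_1\cdots e_\ell$. We must show that $q\in g_j(Z)\cdot\sigma_1\cdots\sigma_\ell$. Put
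\begin{gather*}
\rho'=\rho[X_1\mapsto e_1,\ldots,X_\ell\mapsto e_\ell],\qquad
\theta=[u_1/X_1,\ldots,u_\ell/X_\ell],\\
\Delta=\bigcup_{X_i\in\FV(\psi_j)}\{X_i\COL\sigma_i\},\qquad
\tau=\Delta(X_1)\to\cdots\to\Delta(X_\ell)\to q .
\end{gather*}
Then $q\in\sem{\psi_j}\rho'$. Lemma~\ref{lem:cover} applies to $\psi_j$, $\rho'$, $Z\cup\Delta$, and $\theta$. It gives $\sigma$ with $Z\cup\Delta\vdash\psi_j\COL\sigma$ and $\sem{\psi_j}\rho'\cov{\theta\psi_j}\sigma$. By (R2), $\theta\psi_j$ is reachable, so $q\in\sigma$. Thus
\begin{equation}
\label{eq:body}
Z\cup\Delta\vdash\psi_j\COL q .
\end{equation}
It follows that $F_j\COL\tau\in\FF(G)$. Indeed, (F1) holds by the choice of $\Delta$, and (F2) follows from~\eqref{eq:body} by weakening. For (F3), we have $u_i\in\Flow(X_i)$ by (R2), and $G\vdash u_i\COL\sigma_i$ by (C1).

So $\tau\in G(F_j)$ by~\eqref{eq:sat}. Applying (\textsc{Abs}) $\ell$ times to~\eqref{eq:body} gives $Z\vdash\varphi_j\COL\tau$, and hence $\tau\in g_j(Z)$. Since $\Delta(X_i)\subseteq\sigma_i$ for all $i$, we obtain $q\in g_j(Z)\cdot\sigma_1\cdots\sigma_\ell$, as required.

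\smallskip
Lemma~\ref{lem:ind} now yields $\sem{\HES}\cov{F_1}\sol(g)_1$. As $F_1$ is reachable, $\sem{\HES}\subseteq\sol(g)_1$, and Lemma~\ref{lem:game} finishes the proof.
\qed
\end{proof}

\begin{remark}
The set of all bindings for $F_1,\ldots,F_n$ also satisfies~\eqref{eq:sat}. For that $G$, Theorems~\ref{thm:sound} and~\ref{thm:complete} say that $\LTS\models\HES$ exactly when the full typability game is winning. This is the characterization of~\cite{KLB}.
\end{remark}

\section{Related Work}
\label{sec:related}

The algorithm and Theorem~\ref{thm:main} are due to Hosoi et al.~\cite{HKT}, and the type system and the game to Kobayashi et al.~\cite{KLB}. Flow-guided saturation of intersection types goes back to Broadbent and Kobayashi~\cite{BK}, and its use for restricting a game to Suzuki et al.~\cite{SFKT}, both for higher-order recursion schemes.

The closest proof is that of~\cite{HKT}. Our check of (F1)--(F3) corresponds to the base case of its subject expansion lemma, and $\Gamma_0$ stands for the top element in both proofs. The difference is in how the parity condition is met. Hosoi et al.\ collect types from a finite unfolding $\HES^{(m)}$, whose variables carry tuples of counters. Some of these types rest on a $\nu$-variable having been cut off to $\true$. Their operator $\mathit{Regress}$, the orders on counters, and the pigeonhole argument are needed to discard such types safely. Here the types come from the iteration that computes the winning region itself, so the types that remain at the end are already winning. Lemma~\ref{lem:game} takes the place of their progress measure lemma. We also never invert a typing derivation, and we use rewriting only through the elementary properties of reachability in Section~\ref{sec:thealgo}.

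Our tools are standard. Lemma~\ref{lem:game} is an instance of the formula of Emerson and Jutla~\cite{EJ} and Walukiewicz~\cite{Wal}; see also~\cite{BFL}. Lemma~\ref{lem:ind} is Scott's fixpoint induction, applied once per equation. Baldan et al.~\cite{BKP} develop a general theory for transferring solutions between systems of mixed fixpoint equations, and Hague et al.~\cite{HMM} use fixpoint transfer to solve higher-order inclusion games. The relation $\Vdash$ and the operation $\sigma\cdot\sigma'$ come from the usual semantics of intersection types~\cite{BCD}. Covering is a logical relation, and Lemma~\ref{lem:cover} is its fundamental lemma~\cite{Statman}. Such relations are familiar from adequacy proofs~\cite{Plotkin} and from abstract interpretation~\cite{Abramsky}. Evaluating higher-order fixpoints only at needed arguments is also the aim of Bruse et al.~\cite{BKLS}, who study a different algorithm based on function tables. The contribution of the present paper is Definition~\ref{def:cover}, together with the observation that~\eqref{eq:sat} makes it an invariant of the nested iteration.

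\section{Conclusion}
\label{sec:concl}

We have proved the correctness of the HFL model checking algorithm of Hosoi et al.\ by two applications of fixpoint induction. The argument works for every type environment that contains $\Gamma_0$ and is closed under $\FF$. It therefore establishes the algorithm and the underlying type-based characterization at the same time.

\section*{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:game}}
\label{app:game}

Suppose first that $F_1\COL q_0\notin G$. Then $q_0\notin\sol(g)_1$. Also, player~$0$ has no first move, since $Z\vdash\varphi_1\COL q_0$ with $Z\subseteq G$ would give $F_1\COL q_0\in\FF(G)\subseteq G$. So the lemma holds in this case, and it remains to consider plays that start in $G$.

Say that $Z\subseteq G$ \emph{assigns} the bindings in $Z$ to player~$0$, and those in $G\setminus Z$ to player~$1$. For a tuple $x=(x_1,\ldots,x_j)$ with $x_i\subseteq G(F_i)$, let $\SG_x$ be $\SG(G)$ with one change: a play stops at any binding $F_i\COL\tau$ with $i\le j$, and is then won by player~$0$ if $\tau\in x_i$ and by player~$1$ otherwise. We prove the following by downward induction on $j$.
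\begin{quote}
If $S^g_j(x)$ assigns a binding to player~$p$, then $p$ wins $\SG_x$ from that binding.
\end{quote}
The case $j=n$ holds by definition, and the case $j=0$ gives the lemma.

Assume the claim for $j$, and let $x$ have length $j-1$. Let $(y_r)$ be the sequence~\eqref{eq:iter} for $g$, and put $Z_r=S^g_j(x,y_r)$. Then $Z_r(F_j)=y_r$ and $y_{r+1}=g_j(Z_r)$. Choose $N\ge1$ with $Z_{N-1}=Z_N=S^g_{j-1}(x)$.

From a binding that $Z_r$ assigns to $p$, player~$p$ plays an \emph{$r$-round} by following a winning strategy for $\SG_{(x,y_r)}$. If no binding of $F_j$ is met, then $p$ wins the play in $\SG_x$ too, since the winner does not depend on a finite prefix. Otherwise the first such binding $F_j\COL\tau$ is assigned to $p$ by $Z_r$. If $r\ge1$, the round ends as follows.
\begin{itemize}
\item If $p=0$, then $\tau\in g_j(Z_{r-1})$. She moves to $Z_{r-1}$, and player~$1$ picks a member.
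\item If $p=1$, then $\tau\notin g_j(Z_{r-1})$. By weakening, every set to which player~$0$ can move has a member outside $Z_{r-1}$, and he picks it.
\end{itemize}
In both cases, either the opponent is stuck, or the next binding is assigned to $p$ by $Z_{r-1}$.

Now start from a binding that $Z_N$ assigns to $p$. If $p\equiv\Omega_j\pmod 2$, then $p$ keeps playing $N$-rounds, which is possible because $Z_{N-1}=Z_N$. A play with finitely many rounds is won by $p$, as seen above. In a play with infinitely many rounds, $\Omega_j$ occurs infinitely often and no larger priority occurs, so $p$ wins again.

If $p\not\equiv\Omega_j\pmod 2$, then $p$ plays $r$-rounds for $r=N,N-1,\ldots$ in turn. By the choice of $y_0$, the set $Z_0$ assigns every binding of $F_j$ to the opponent. So a $0$-round, if one is reached, meets no binding of $F_j$. The play thus has finitely many rounds, and $p$ wins it.
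\qed

\end{document}
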